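\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Torsion in the cohomology of Hilbert schemes of points\\
on surfaces in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\text{\bf Z}}
\def\A{\text{\bf A}}
\def\Hopf{\text{\bf H}}
\def\arrow{\rightarrow}
\def\pp{\underline{p}}
\def\B{\mathcal{B}}
\def\R{\mathcal{R}}
\def\Hc{\mathcal{H}}
\def\Ab{\overline{A}}
\def\len{\operatorname{len}}
\def\Sym{\operatorname{Sym}}
\def\Aut{\operatorname{Aut}}
\def\Hom{\operatorname{Hom}}
\def\crys{\mathrm{crys}}
\def\dR{\mathrm{dR}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

Let $X$ be a smooth connected projective surface over an algebraically
closed field $k$. Its Hilbert scheme of $n$ points, $X^{[n]}$, is a smooth
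projective variety of dimension $2n$. Over the complex numbers, Totaro
proved that the cohomology of $X^{[n]}$ has no $\ell$-torsion if that of
$X$ has none \cite[Theorem 3.1]{Totaro}. The statement makes sense for
every $k$ and every prime $\ell$, provided that we use crystalline
cohomology when $\ell$ is the characteristic.

This paper decides when $X^{[n]}$ has torsion-free cohomology, for every
surface, every $n$, every characteristic and every prime (Theorem
\ref{main}). Away from the characteristic, the answer is Totaro's. At the
characteristic $p$, the analogous statement is false, and the correct one
is as follows. {\it If $p^r\leq n<p^{r+1}$, then $X^{[n]}$ has torsion-free
crystalline cohomology if and only if $X$ does and every global section of
the de Rham--Witt sheaf $W_r\Omega^1_X$ is closed.} In particular, all the
Hilbert schemes have torsion-free crystalline cohomology if and only if
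$X$ does and $H^2(X,WO)$ is finitely generated. That covers the K3
surfaces of finite height. For a supersingular K3 surface of Artin
invariant $\sigma$, there is torsion exactly when $n\geq p^{\sigma+1}$
(Theorem \ref{k3}). The criterion comes from a G\"ottsche formula for de
Rham cohomology in characteristic $p$ (Theorem \ref{betti}). That formula
needs no hypothesis on $X$, and it counts the cyclic summands of the
crystalline torsion of $X^{[n]}$ in each degree.

Totaro's theorem extended results of Ellingsrud--Str\o mme for the plane
\cite{ES} and of Markman for Poisson surfaces \cite{Markman}. In
characteristic $p>n$, the motivic decomposition of de Cataldo and
Migliorini \cite{dCM} has denominators prime to $p$, and it gives the case
$r=0$ of our criterion; see \cite[Proposition A.3]{Zou} for K3 surfaces.
For $p\leq n$, the only earlier general result on crystalline torsion that
we know concerns surfaces whose integral motive is a sum of Tate motives
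\cite[Theorem 4.1]{Totaro}.

Markman and Totaro decompose the diagonal using topological $K$-theory.
We compute instead the direct images of the sheaves of differential forms
under the Hilbert--Chow morphism, integrally. The answer is a lattice,
built from Witt vectors, in the decomposition of de Cataldo and
Migliorini. It is modeled on Nakajima's description of the classes
supported on a curve by symmetric functions \cite[Chapter 9]{Nakajima},
and on the integral classes of Qin--Wang and Li--Qin \cite{QW, LQ}.
Modulo $p$, the lattice is controlled by the Dieudonn\'e theory of graded
Hopf algebras.

One question is left open: when there is crystalline torsion, what are
the orders of its cyclic summands?

\section{De Rham Betti numbers}

Until section \ref{torsionsec}, $k$ has characteristic $p>0$. Let
$W=W(k)$ and $K=W[1/p]$, and write $v(m)$ for the $p$-adic valuation of an
integer $m$. The ranks $b_j$ of crystalline cohomology satisfy
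G\"ottsche's formula \cite{Gottsche, dCM}:
$$G(t,q):=\sum_{n,j}b_j(X^{[n]})t^jq^n=\prod_{m\geq 1}\prod_{j=0}^4
(1-(-t)^{2m-2+j}q^m)^{(-1)^{j+1}b_j(X)}.$$
If the torsion of $H^j_{\crys}$ has $\tau_j$ cyclic summands, then
$\dim H^j_{\dR}=b_j+\tau_j+\tau_{j+1}$. So the de Rham Betti numbers
determine the $\tau_j$.

We use the de Rham--Witt sheaves $W_r\Omega^i$ of $X$, with $W_0\Omega^i=0$,
and their operators $F$, $V$, $d$ and restriction $R$ \cite{Illusie}.
There is an injection $\pp\colon W_r\Omega^i\arrow W_{r+1}\Omega^i$ with
$\pp R=p$ and $R\pp=p$ \cite[I.3.4]{Illusie}. For $r\geq 0$, define a
complex in degrees $0,1,2$,
$$D_r=\big[\,O^{\oplus (r+1)}\arrow W_{r+1}\Omega^1\arrow
(\Omega^2)^{\oplus (r+1)}\,\big],$$
by the maps
$$(f_0,\ldots,f_r)\mapsto \sum_{s=0}^r\pp^{r-s}dV^sf_s,\qquad
\omega\mapsto (F^sdR^{r-s}\omega)_{0\leq s\leq r}.$$
We twist the $W$-module structure of the outer summands by powers of
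Frobenius to make these maps linear. Thus $D_0$ is the de Rham complex.
Put $D_{-1}=0$ and
$$b_{j,r}=\len_W H^j(X,D_r)-\len_W H^j(X,D_{r-1}).$$

\begin{theorem}
\label{betti}
For every smooth connected projective surface $X$ over $k$,
$$\sum_{n,j}\dim H^j_{\dR}(X^{[n]})\,t^jq^n=\prod_{m\geq 1}\prod_{j=0}^4
(1-(-t)^{2m-2+j}q^m)^{(-1)^{j+1}b_{j,v(m)}}.$$
\end{theorem}

The proof occupies sections \ref{hopfsec} to \ref{globalsec}.

\section{Schoeller's Dieudonn\'e theory}
\label{hopfsec}

In this section, Hopf algebras are commutative and cocommutative over $k$.
They are graded by a nonnegative {\it weight}, with $k$ in weight 0. A
{\it Dieudonn\'e module} $N$ is a sequence of $W$-modules $N_m$, $m\geq 1$,
with linear maps $R\colon N_m\arrow N_{m/p}$ and
$\pp\colon N_{m/p}\arrow N_m$ whose composites are both $p$. Here
$N_{m/p}=0$ if $p\nmid m$. (The usual semilinear operators become linear
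after twisting each $N_m$ by a power of Frobenius.)

Schoeller constructed an equivalence $N\mapsto \Hopf(N)$ from Dieudonn\'e
modules to Hopf algebras \cite{Schoeller}. For $r=v(m)$, the module $N_m$
consists of the Witt vectors $z=(z_{m/p^r},\ldots,z_{m/p},z_m)$, with
$z_i\in\Hopf(N)$ of weight $i$, whose coproduct is the Witt sum of
$z\otimes 1$ and $1\otimes z$. The map $R$ is truncation. The last
coordinate identifies $N_m/\pp N_{m/p}$ with the indecomposables of weight
$m$, and $\ker R$ with the primitives. Direct sums go to tensor products.
For $N'\subset N$, the algebra $\Hopf(N)$ is free over $\Hopf(N')$, with
quotient Hopf algebra $\Hopf(N/N')$. The simple Hopf algebras have the
form $k[z]/(z^p)$. So, if each $N_m$ has finite length, the Hilbert series
of $\Hopf(N)$ is
\begin{equation}
\label{hilbertseries}
\prod_m(1-q^m)^{-\beta_m(N)},\qquad\text{where }
\beta_m(N)=\len N_m-\len N_{m/p}.
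\end{equation}

The weight $n$ part of $\Hopf$ is a polynomial functor of degree at most
$n$. A polynomial functor $\Phi$ on an additive category extends to a
functor $L\Phi$ on bounded complexes up to homotopy. The extension
commutes with finite geometric realizations and, dually, with finite
totalizations \cite[Proposition 2.15 and Theorem 2.19]{BGMN}. So we can
compute $L\Phi(N)$ by applying $\Phi$ termwise to any object with
simplicial and cosimplicial directions whose normalization is bounded and
has total complex $N$. For example, $L\Hopf(N[1])$ and $L\Hopf(N[-1])$ are
the bar and cobar constructions of $\Hopf(N)$.

\begin{lemma}
\label{derived}
The functor $L\Hopf$ preserves quasi-isomorphisms. Let $N$ be a bounded
complex whose cohomology has finite length in each weight. The Poincar\'e
series of $L\Hopf(N)$ is
$$\prod_{m\geq 1}\prod_i(1-(-t)^iq^m)^{(-1)^{i+1}\beta_m(H^iN)}$$
in each of the following cases.

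(1) $H^iN=0$ for $|i|>1$, the map $\pp$ is injective on $H^{-1}N$, and $R$
is surjective on $H^1N$.

(2) $N=P[2]$, where $\Hopf(P)$ is a polynomial algebra on primitive
generators, or $N=P[-2]$, where $\Hopf(P)$ is dual to such an algebra.
\end{lemma}

\begin{proof}
Let $0\arrow N'\arrow N\arrow N''\arrow 0$ be an exact sequence of bounded
complexes. By Dold--Kan, it comes from an exact sequence of simplicial
cosimplicial modules. Filter $\Hopf(N)$ by the ideals generated by the
part of $\Hopf(N')$ of weight at least $a$. This gives a spectral
sequence, finite in each weight,
$$H^*L\Hopf(N')\otimes H^*L\Hopf(N'')\Longrightarrow H^*L\Hopf(N).$$
An acyclic complex is an iterated extension of contractible ones, and so
$L\Hopf$ sends it to $k$. Using mapping cylinders, we deduce the first
assertion.

The filtration takes direct sums of exact sequences to tensor products.
So the spectral sequence is one of Hopf algebras. If it does not
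degenerate, consider its first nonzero differential, and an element of
least weight on which that differential is nonzero. We can take this
element in one of the two tensor factors. Its differential is primitive,
by minimality. Since differentials increase $a$, the element lies in the
second factor and its differential lies in the first. This is impossible
if the first factor is in degrees $\leq 0$ and the second is in degrees
$\geq 0$. In that situation, therefore, the spectral sequence degenerates.

In case (1), $\Hopf(H^{-1}N)$ has $\beta_m(H^{-1}N)$ generators of weight
$m$, and so it is a polynomial algebra, by (\ref{hilbertseries}). The
cohomology of its bar construction is an exterior algebra on generators of
degree $-1$. Dually, the cobar construction of $\Hopf(H^1N)$ has the
Poincar\'e series of an exterior algebra on generators of degree 1. Apply
the degeneration first to the canonical filtration of $\tau_{\geq 0}N$,
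and then to $\tau_{\leq -1}N\subset N$. This proves (1). Case (2) is the
classical fact that the double bar construction of $k[z]$ has as its
cohomology a divided power algebra on a generator of degree $-2$, together
with the dual fact.
\end{proof}

\section{A lattice in the Fock space}

A {\it chart} is an affine scheme $Y=\operatorname{Spec}A$ which admits an
\'etale map $(x,y)$ to $\A^2_W$. Write $\Ab=A/p$ and
$\Omega^i_A=\Omega^i_{A/W}$. The symmetric product $Y^{(n)}$ is the
spectrum of the ring $\Gamma^nA$ of symmetric tensors. Since $k$ is
infinite, that ring is spanned over $W$ by the elements $f^{\otimes n}$.

Let $w_r\colon W(A)\arrow A$ be the ghost maps on the Witt vectors of $A$.
The form $dw_r(u)$ is divisible by $p^r$. So there are additive maps
$\omega\mapsto\omega_r$ from $\Omega^1_{W(A)/\Z}$ to $\Omega^1_A$, given by
$$(u\,du')_r=w_r(u)\,p^{-r}dw_r(u').$$
Note that $d\omega_r\in p^r\Omega^2_A$. Also, $\Omega^1_{W(A)/\Z}$ maps
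onto $W_{r+1}\Omega^1_{\Ab}$.

\begin{lemma}
\label{kernel}
The image of $\omega$ in $W_{r+1}\Omega^1_{\Ab}$ is zero if and only if
$\omega_r\in p^{r+1}\Omega^1_A+p\,dA$.
\end{lemma}

\begin{proof}
By Katz and Illusie--Raynaud, the map $\omega\mapsto\omega_{r+1}$ induces
an isomorphism from $W_{r+1}\Omega^1_{\Ab}$ to $H^1(\Omega^*_A/p^{r+1})$
\cite[III.1.5]{IR}. We may replace $A$ by its $p$-adic completion. Let
$\phi$ be the lift of Frobenius with $\phi(x)=x^p$ and $\phi(y)=y^p$, and
put $F=\phi/p$ on 1-forms. The congruence
$\phi(w_r(u))\equiv w_{r+1}(u) \pmod{p^{r+1}}$ shows that
$$F\omega_r\equiv\omega_{r+1}\pmod{p^{r+1}\Omega^1_A+dA}.$$
The ring $A$ is free over $\phi(A)$ on the monomials $x^ay^b$ with
$0\leq a,b<p$. This grades the de Rham complex by $(\Z/p)^2$. The summand
of degree zero begins with $\phi(A)\arrow F\Omega^1_A$, and
$d\phi(f)=F(p\,df)$. Hence $F\omega_r$ lies in $p^{r+1}\Omega^1_A+dA$ if
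and only if $\omega_r$ lies in $p^{r+1}\Omega^1_A+p\,dA$.
\end{proof}

Let $S(A)$ be the free graded-commutative $K$-algebra on one copy
$a_m(\Omega^*_A\otimes K)$ of the de Rham complex for each $m\geq 1$. For
an $i$-form $\alpha$, the element $a_m(\alpha)$ is declared to be
primitive, of weight $m$ and of degree $i-1$. The operator $d$ and the
contractions $\iota_\xi$ with vector fields act on $S(A)$ as derivations.
The weight $n$ part is a module over $\Gamma^nA$, where the products
$a_{m_1}(\alpha_1)\cdots a_{m_l}(\alpha_l)$ get their module structure
from the map $Y^l\arrow Y^{(n)}$ given by $(y_i)\mapsto\sum m_iy_i$. In
other words, $f^{\otimes n}$ acts through the algebra endomorphism
$a_m(\alpha)\mapsto a_m(f^m\alpha)$.

Whenever we consider a weight $m$, we write $r=v(m)$. For
$\omega\in\Omega^1_{W(A)/\Z}$, define $z_m(\omega)\in S(A)$ recursively by
\begin{equation}
\label{witt}
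\sum_{i=0}^rp^{-i}z_{m/p^i}(\omega)^{p^i}=p^{-r}a_m(\omega_r).
\end{equation}
For $m$ prime to $p$, this says that $(z_m,z_{mp},\ldots)$ is the Witt
vector with ghost components $a_{mp^i}(\omega_i)$. It depends linearly on
$\omega$ over the ring $W(W)$ of Witt vectors of $W$. Let
$H(A)\subset S(A)$ be the $W$-subalgebra generated by all the elements
$$p^{-r}a_m(f)\quad (f\in A),\qquad z_m(\omega),\qquad
a_m(\eta)\quad(\eta\in\Omega^2_A).$$
This is a Hopf algebra over $W$, functorial in $A$, and it takes products
of rings to tensor products. Taking $\omega=V^r[f]\,dV^r[g]$ or
$\omega=dV^r[g]$ shows that it contains $a_m(\Omega^1_A)$ and
$p^{-r}a_m(dA)$.

Write $W_\bullet\Omega^1$ for the Dieudonn\'e module which is
$W_{r+1}\Omega^1$ in weight $m$.

\begin{lemma}
\label{lattice}
(1) The lattice $H(A)$ is stable under $d$ and $\iota_\xi$, and its weight
$n$ part $H(A)_n$ is stable under $\Gamma^nA$.

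(2) Let $I$ be the augmentation ideal of $H(A)$. Then
$\operatorname{gr}_IH(A)$ is the free strictly graded-commutative algebra
on the torsion-free modules
$$Q_m=p^{-r}A\ \oplus\ p^{-r}\{\omega_r:\omega\in\Omega^1_{W(A)/\Z}\}\
\oplus\ \Omega^2_A.$$
In particular, $H(A)_n$ is a coherent sheaf on $Y^{(n)}$.

(3) Let $Y'\arrow Y$ be an \'etale map of charts. On the open set of
cycles in $Y'^{(n)}$ whose support maps injectively to $Y$, the sheaf
$H(A')_n$ is the pullback of $H(A)_n$. The same holds for the tensor
powers of $H$.

(4) There is a natural isomorphism of Hopf algebras
$$H(A)/p\cong\Lambda\big(\textstyle\bigoplus_m\Ab\big)\otimes
\Hopf(W_\bullet\Omega^1_{\Ab})\otimes
\Lambda\big(\bigoplus_m\Omega^2_{\Ab}\big).$$
The differential sends $f\in\Ab$ of weight $m$ to the primitive element
$dV^rf$. It sends $b\in\Hopf(W_\bullet\Omega^1_{\Ab})$ to
$\sum b'\delta(b'')$, where $\sum b'\otimes b''$ is the coproduct of $b$,
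and $\delta$ is projection to the indecomposables followed by $F^rd$ in
weight $m$. The differential and the action of $\Gamma^n\Ab$ depend only
on $\Ab$.
\end{lemma}

\begin{proof}
(1) Applying $\partial=d$ or $\iota_\xi$ to (\ref{witt}) gives
$$\sum_i z_{m/p^i}^{\,p^i-1}\,\partial z_{m/p^i}
=p^{-r}a_m(\partial\omega_r).$$
The right side is in $H(A)$, and so $\partial z_m\in H(A)$ by induction.
The other generators cause no difficulty. The endomorphism defined by
$f\in A$ sends $z_m(\omega)$ to $z_m([f^{m/p^r}]\omega)$.

(2) If $\omega$ vanishes in $W_{r+1}\Omega^1_{\Ab}$, then
\begin{equation}
\label{divisible}
z_m(\omega)\in pI.
\end{equation}
Indeed, the right side of (\ref{witt}) is in $pI$ by Lemma \ref{kernel},
and the terms with $i>0$ are in $pI$ by induction, because $p^i>i$. If
$\omega_r=0$, then Lemma \ref{kernel} shows that (\ref{divisible}) applies
to all the $z_{m/p^i}(\omega)$, and (\ref{witt}) gives
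$z_m(\omega)\in I^2$. Modulo $I^2$, the element $z_m(\omega)$ is additive
in $\omega$, and $z_m(u\omega)\equiv w_r(u)z_m(\omega)$ for $u\in W(W)$.
Since $w_r\colon W(W)\arrow W$ is onto, we conclude that
$I/I^2=\bigoplus Q_m$. The free algebra on the $Q_m$ is torsion-free and
maps onto $\operatorname{gr}_IH(A)$. The map is an isomorphism after
inverting $p$, hence an isomorphism.

(3) This open set is \'etale over $Y^{(n)}$. On it, the addition maps
$\prod Y'^{(m_i)}\arrow Y'^{(n)}$ and the maps $Y'^l\arrow Y'^{(n)}$ are
pulled back from those for $Y$. So the assertion holds after inverting
$p$, and it remains to prove surjectivity. By (2), it suffices to show
that $Q_m(A)$ generates $Q_m(A')$ over $\Gamma^mA'$. That ring acts
through its image in $A'$. The image contains $w_r(W(A'))$, since it
contains $\binom{m}{p^i}f^{p^i}$ and $v\big(\binom{m}{p^i}\big)=r-i$. Now
use that $W_{r+1}(A)\arrow W_{r+1}(A')$ is \'etale, and that its base
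change along $w_r$ is $A\arrow A'$ \cite[Theorem 2.4]{vdK}.

(4) Let $H'$ be the subalgebra generated by the $z_m(\omega)$. Then $H(A)$
is the tensor product of $H'$ and two exterior algebras. By
(\ref{divisible}), the Witt vectors $z(\omega)$ define a linear map from
$W_\bullet\Omega^1_{\Ab}$ to the Dieudonn\'e module of $H'/p$. It commutes
with $R$, hence with $\pp$, because $R$ is onto and $\pp R=p$. The
resulting map $\Hopf(W_\bullet\Omega^1_{\Ab})\arrow H'/p$ is bijective on
indecomposables, by (2) and Lemma \ref{kernel}. Its target is a polynomial
algebra by (2), and so it is an isomorphism.

For the differential, we have $d(p^{-r}a_m(f))=z_m(dV^r[f])$. For
$b\in H'$, we have $db=\sum b'\delta(b'')$, with $\delta$ the differential
of the linear term, because both sides are derivations which agree on the
$a_m(\alpha)$. Finally, $\delta(z_m(\omega))=a_m(p^{-r}d\omega_r)$, and
$p^{-r}d\omega_r$ reduces to $F^rd\omega$. The action of $\Gamma^n\Ab$ was
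described in the proof of (1).
\end{proof}

\section{Differential forms and the Hilbert--Chow morphism}

Let $Y$ be a chart, $n\geq 1$, and $\pi\colon Y^{[n]}\arrow Y^{(n)}$ the
Hilbert--Chow morphism. Put
$$\R^j=R\pi_*\Omega^{n+j}_{Y^{[n]}/W}[n].$$
Let $\B^j$ be the part of weight $n$ and internal degree $j$ in the
normalized bar construction of the algebra $H(A)$. With the bar
differential, it is a complex of coherent sheaves on $Y^{(n)}$ in degrees
$-n,\ldots,-1$. The operator $d$ gives maps $\B^j\arrow\B^{j+1}$ and
$\R^j\arrow\R^{j+1}$. We will show that $\B^j\cong\R^j$.

We first record some vanishing, of the kind familiar from perverse
sheaves. Let $\Sigma_l\subset Y^{(n)}$ be the set of cycles with at most
$l$ distinct points. In the bar construction of a free graded-commutative
algebra, the part of word length $l$ has cohomology only in bar degree
$-l$. So $\Hc^{-l}\B^j$ is supported on $\Sigma_l$, by Lemma
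\ref{lattice}(2). The punctual Hilbert scheme of length $m$ is irreducible
of dimension $m-1$ in every characteristic \cite{Premet}. So
$\Hc^{-l}\R^j$ is also supported on $\Sigma_l$, and $\pi^{-1}\Sigma_l$ has
codimension $n-l$ in both fibers over $W$. For $M=W$, $K$, $k$ or $K/W$,
it follows that
\begin{equation}
\label{depth}
\Hc^i_{\Sigma_l}(\R^j\otimes^L_W M)=0\quad\text{for }i<-l,
\end{equation}
and hence that
\begin{equation}
\label{negative}
\mathcal{E}xt^i(\B^j,\R^{j'}\otimes^L_W M)=0\quad\text{for }i<0.
\end{equation}
This argument uses only supports. So it applies to sheaves of $O$-modules
and to sheaves of $W$-modules, and equally on the special fiber.

Next, we recall the situation over $K$. The shuffle product identifies
$\B^*\otimes K$ with the sum, over the partitions
$\lambda=(m_1,\ldots,m_l)$ of $n$, of the $\Aut(\lambda)$-coinvariants of
$\Omega^*(Y_K^l)$. Here $i$-forms have internal degree $i-l$ and bar
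degree $-l$. Consider the correspondences
$$\Gamma_\lambda=\big\{((y_i),\zeta):\pi(\zeta)=\textstyle\sum m_iy_i\big\}
\subset Y_K^l\times Y_K^{[n]}.$$
De Cataldo and Migliorini showed that they are mutually orthogonal, that
\begin{equation}
\label{orthogonal}
{}^t\Gamma_\lambda\circ\Gamma_\lambda=\Big(\prod_i(-1)^{m_i-1}m_i\Big)
\sum_{g\in\Aut(\lambda)}\operatorname{graph}(g),
\end{equation}
and that the associated projectors add up to the diagonal
\cite{dCM, dCMsemi}. These are identities of cycles on fiber products over
$Y^{(n)}_K$, and such cycles act on Hodge cohomology with supports
\cite{CR}. Therefore, pulling back and pushing forward through resolutions
of the $\Gamma_\lambda$ gives isomorphisms
$$\varphi\colon\B^j\otimes K\arrow\R^j\otimes K$$
in the derived category. (Compare \cite{Fu}.) By (\ref{depth}), each
component of $\varphi$ is a map into a lowest local cohomology sheaf. So
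it is determined at the generic points of $\pi^{-1}\Sigma_l$, where it is
given by multiplying forms by the class of the stratum. This shows that
$\varphi$ commutes with $d$ and $\iota_\xi$, with disjoint unions, and
with the \'etale base changes of Lemma \ref{lattice}(3).

\begin{theorem}
\label{local}
For every chart $Y$, the map $\varphi$ comes from a unique morphism
$\B^j\arrow\R^j$ in the derived category of coherent sheaves on $Y^{(n)}$.
This morphism is an isomorphism, and it commutes with $d$.
\end{theorem}

We will test integrality on local cohomology along the coordinate axes.
Let $Y=\A^2_W$, $C=\{y=0\}$ and $C'=\{x=0\}$. Let $Z$ and $Z'$ be the
inverse images in $Y^{[n]}$ of $C^{(n)}$ and $C'^{(n)}$. Their
intersection is proper over $W$. So the cup product and the trace give a
pairing
\begin{equation}
\label{pairing}
H^n_Z(Y^{[n]},\Omega^{n+j})\times H^n_{Z'}(Y^{[n]},\Omega^{n-j})\arrow W.
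\end{equation}
We also use the open set $U\cong\A^{2n}$ of $Y^{[n]}$ formed by the ideals
$$(y^n+e_1y^{n-1}+\cdots+e_n,\ \ x-g_0-g_1y-\cdots-g_{n-1}y^{n-1}).$$
The $e_i$ come from functions on $Y^{(n)}$, and $Z\cap U$ is defined by
$e_1=\cdots=e_n=0$. The closed subscheme $L=C'^{[n]}$ of $Z'$ lies in $U$,
where it is defined by $g_0=\cdots=g_{n-1}=0$.

Give $x,dx$ the multidegree $(1,0)$ and $y,dy$ the multidegree $(0,1)$. In
the next lemma, duality is meant in each multidegree, where all ranks are
finite.

\begin{lemma}
\label{plane}
(1) The complex $R\Gamma_{C^{(n)}}(\B^j)$ has cohomology only in degree 0,
and that cohomology is free over $W$. Let $H_C$ be its sum over $j$ and
$n$, and define $H_{C'}$ likewise.

(2) The lattices $\varphi(H_C)$ and $\varphi(H_{C'})$ are dual under the
$K$-linear extension of (\ref{pairing}).

(3) The lattice $\varphi(H_{C'})$ contains the image of
$H^n_L(Y^{[n]},\Omega^*)$.
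\end{lemma}

\begin{proof}
(1) Let $A$ be $W[x,y]$ or $W[x,y^{\pm1}]$. Let $P_{m,w}$ be the module of
1-forms $\alpha$ of multidegree $w$ with coefficients in $\Z_p$ such that
$d\alpha$ is divisible by $p^r$. The operator $F$ from the proof of Lemma
\ref{kernel} multiplies exponents by $p$ in the basis $dx/x$, $dy/y$. It
identifies $P_{m,w}$ with $P_{pm,pw}$. If $p\nmid w$, then the de Rham
complex is split exact in multidegree $w$, and so $P_{m,w}$ is spanned by
exact forms and multiples of $p^r$.

Suppose that the vector $(m,w)$ is not divisible by $p$, and let
$\alpha\in P_{m,w}$. Then there is an $\omega$ with $\omega_i=0$ for $i<r$
and $\omega_{r+i}=F^i\alpha$ for $i\geq 0$. Namely, take a combination of
$dV^r[f]$, $V^r[f]\,dV^r[x]$ and $V^r[f]\,dV^r[y]$ for monomials $f$. So
$H(A)$ contains the coordinates of the Witt vector with ghost components
\begin{equation}
\label{ghost}
p^{-r}a_{mp^i}(F^i\alpha),\qquad i\geq 0.
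\end{equation}
Let $\alpha$ run through bases of these modules $P_{m,w}$. Since
$d\omega_s\in p^s\Omega^2_A$ for all $\omega$ and $s$, the linear terms of
these coordinates form a basis of the degree 0 part of $I/I^2$. Therefore
$H(A)$ is the tensor product of its two exterior algebras and one copy of
the Hopf algebra of Witt vectors for each $\alpha$.

Now let $A=W[x,y]$ and $A'=A[1/y]$. The bases for $A$ extend to bases for
$A'$. So $H(A')\cong H(A)\otimes H''$, where $H''=H(A')\otimes_{H(A)}W$
has the same description, with $A$, $\Omega^2_A$ and $P_{m,w}$ replaced by
$H^1_C(O)$, $H^1_C(\Omega^2)$ and $P_{m,w}(A')/P_{m,w}(A)$.

Consider the cobar complex with terms $H(A)\otimes I(A')^{\otimes s}$, in
weight $n$. The terms with $s>0$ are pushed forward from schemes whose
image in $Y^{(n)}$ misses $C^{(n)}$. So this complex has the same local
cohomology along $C^{(n)}$ as $H(A)_n$. It maps quasi-isomorphically to
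the weight $n$ part of the cobar construction of $H''$, which is supported
on $C^{(n)}$. The same holds for all tensor powers of $H(A)$, compatibly
with the maps in the bar construction. The bar and cobar constructions are
the shifts $[1]$ and $[-1]$ in the derived functor of
$\Z^s\mapsto H''^{\otimes s}$, and so they cancel. This proves (1), with
$H_C=H''$.

(2) By (\ref{orthogonal}), the pairing is the Hopf pairing for which
generators of different weights are orthogonal and
$$\langle a_m(\alpha),a_m(\beta)\rangle=
\pm(-1)^{m-1}m\operatorname{Res}(\alpha\wedge\beta),$$
with a sign that depends only on the degree of $\alpha$. It is perfect on
the exterior factors, because it pairs $p^{-r}a_m(f)$ with $a_m(\eta)$.

Let $(m,w)$ be not divisible by $p$. The form $p^{-r}\operatorname{Res}$
is perfect between the quotient of $P_{m,w}$ for $C$ and the quotient of
$P_{m,-w}$ for $C'$. This is clear if $r=0$. Otherwise $p\nmid w$. Then
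$H^1_C(\Omega^*)_w$ and $H^1_{C'}(\Omega^*)_{-w}$ are dual split exact
complexes, so that their modules of exact 1-forms are direct summands,
each the annihilator of the other. The claim follows, since our two
lattices are spanned by the exact forms and the multiples of $p^r$.

Choose dual bases. Since $F$ preserves residues, the pairing splits into
pairings of two copies of the Witt vector Hopf algebra. In each of these,
the $i$th ghost components (\ref{ghost}) pair to $u\epsilon^{p^i}p^i$,
with $u\in\Z_p^\times$ and $\epsilon=\pm1$. Multiplication by the unit
$u[\epsilon]$ reduces this to $p^i$. That is the $p$-typical factor of the
Hall inner product on symmetric functions, which is perfect.

(3) Let $\gamma=\pm dx/x$ be the class of $C'$. By Nakajima's formula for
the symmetric products of a curve, which is an identity of cycles on $Z'$,
the class of $L$ is the image under $\varphi$ of the coefficient of $q^n$
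in
$$\exp\Big(\sum_m(-1)^{m-1}a_m(\gamma)q^m/m\Big)$$
\cite[section 9.3]{Nakajima}. This series is a product of $\Z_p$-powers of
Artin--Hasse exponentials in the coordinates of the Witt vectors
(\ref{ghost}) for $\alpha=\gamma$. So the class of $L$, namely
$\pm\,dg_0\cdots dg_{n-1}/(g_0\cdots g_{n-1})$, lies in $\varphi(H_{C'})$.

For $0\leq i<n$, the vector field $\xi=y^i\partial/\partial x$ induces
$\partial/\partial g_i$ on $U$. The automorphisms $x\mapsto x+ty^i$
preserve $H(A)$ for all $t\in W$. Since $k$ is infinite, so do their
coefficients in $t$, which are the divided powers of the Lie derivative
$d\iota_\xi+\iota_\xi d$. These are differential operators on the sheaves
$\B^j$, and so they act on $H_{C'}$. Thus $\varphi(H_{C'})$ is stable under
these divided powers and under $\iota_\xi$. It is also stable under
multiplication by $e_i$ and by $de_i=[d,e_i]$. These operators generate
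all of $H^n_L(U,\Omega^*)$ from the class of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By (\ref{negative}) for $M=K/W$, a morphism $\B^j\arrow\R^{j'}$ is
determined by its extension to $K$, even in the derived category of
sheaves of $W$-modules. This gives uniqueness and compatibility with $d$.
It also shows that integrality of $\varphi$ can be checked \'etale
locally: $\varphi$ is a rational section of the $p$-torsion-free coherent
sheaf $\mathcal{E}xt^0(\B^j,\R^j)$.

Use induction on $n$. Lemma \ref{lattice}(3) for $Y\sqcup Y\arrow Y$ and
the K\"unneth formula show that the theorem holds outside the small
diagonal $\Sigma_1$. By the same lemma for $Y\arrow\A^2$, it remains to
treat $Y=\A^2$.

A coherent sheaf supported on $\Sigma_l$ has no local cohomology along
$C^{(n)}$ above degree $l$. Indeed, this property depends only on the
support, and $\Sigma_l$ is covered by finite images of products $Y^{l'}$
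with $l'\leq l$, on which $C^{(n)}$ is cut out by $l'$ equations. Two
consequences follow. First, the map
\begin{equation}
\label{onto}
H^0_{C^{(n)}}(\B^j)\arrow H^1_{C^{(n)}}(\Hc^{-1}\B^j)
=\operatorname{coker}\big(\Hc^{-1}\B^j\arrow(\Hc^{-1}\B^j)[1/e_n]\big)
\end{equation}
is surjective. Second, $H^i_Z(\Omega^*)=0$ for $i>n$. Since $Z$ has
codimension $n$ in both fibers, $H^i_Z(\Omega^*)$ is also zero for $i<n$,
and it is torsion-free for $i=n$.

Let $a\geq 0$ be minimal such that $p^a\varphi$ is integral, and suppose
that $a>0$. The reduction $\psi\colon\B^j\arrow\R^j\otimes^Lk$ of
$p^a\varphi$ is nonzero, but it vanishes outside $\Sigma_1$. So it factors
through the local cohomology along $\Sigma_1$, which lies in degrees
$\geq -1$ by (\ref{depth}). Thus $\psi$ comes from a nonzero map of modules
$$\Hc^{-1}\B^j\arrow H^{n-1}_E(Y_k^{[n]},\Omega^{n+j}),\qquad
E=(\pi^{-1}\Sigma_1)_k.$$
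Let $s$ be a nonzero element of its image. Since $E$ is irreducible of
codimension $n-1$, the restriction of $s$ to $U_k$ is nonzero.

By (\ref{onto}), for each $c\geq1$, the class of $s/e_n^c$ in
$H^n_Z(Y_k^{[n]},\Omega^{n+j})$ is the reduction of $p^a\varphi(u)$ for
some $u\in H_C$. By Lemma \ref{plane}(2) and (3), it pairs to zero with
$H^n_L(U_k,\Omega^{n-j})$. But $H^n_{Z\cap U}(U_k,\Omega^{n+j})$ and
$H^n_L(U_k,\Omega^{n-j})$ have dual bases of monomials in the $e_i$ and
$g_i$. So $s/e_n^c$ vanishes on $U_k$.

Write $n=p^hn'$ with $p\nmid n'$. On $E\cap U_k$, the first generator of
the ideal has the form $(y^{p^h}+b)^{n'}$. So the reduced scheme
$E\cap U_k$ is an affine space, defined by $n-1$ equations which express
the other $e_i$ as polynomials in $e_{p^h}=n'b$. On it, $e_n=b^{n'}$. The
vanishing just proved therefore says that $s$ is divisible by every power
of $e_n$ in $H^{n-1}_{E\cap U}(U_k,\Omega^{n+j})$. Filter this module by
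the order of the pole. The graded pieces are free over $O(E\cap U_k)$, so
that $e_n$ acts injectively on them and no nonzero element is divisible by
all its powers. Looking at the leading term of $s$ gives a contradiction.
So $\varphi$ is integral.

We now have $\varphi(H_C)\subset H^n_Z(\Omega^*)$ and
$\varphi(H_{C'})\subset H^n_{Z'}(\Omega^*)$ in weight $n$. Since
(\ref{pairing}) takes values in $W$, Lemma \ref{plane}(2) forces both
inclusions to be equalities. The cone of $\varphi$ is thus a coherent
complex with no local cohomology along $C^{(n)}$, and so its support misses
$C^{(n)}$. That support lies in the special fiber of $\Sigma_1$ and is
invariant under translations. So it is empty.
\end{proof}

For example, let $p=n=2$. The theorem implies that every 2-form on
$Y^{[2]}_k$ lifts to $W$. So the invariant form $dy_1\wedge dy_2$ on
$Y_k^2$ cannot extend to the Hilbert scheme, contrary to the argument of
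\cite[section 2.3]{Srivastava}. One can see this directly: on $U_k$, that
form is $de_1\wedge de_2/e_1$.

\section{De Rham cohomology}
\label{globalsec}

We now glue the local isomorphisms modulo $p$. The surface $X$ need not
lift to characteristic zero.

\begin{proof}[Proof of Theorem \ref{betti}]
Fix $n$. Cover $X$ by finitely many affine open sets $U_i$, each \'etale
over $\A^2_k$, such that any $n$ points lie in a single $U_i$. Each $U_i$
is the special fiber of a chart. By Lemma \ref{lattice}(3) and (4), the
complexes $\B^j/p$ glue to complexes $\overline{\B}^j$ on $X^{(n)}$, with
maps $d$ between them.

Theorem \ref{local} gives isomorphisms
$$\overline{\B}^j\arrow\overline{\R}^j:=R\pi_*\Omega^{n+j}_{X^{[n]}}[n]$$
over each $U_i^{(n)}$. They do not depend on the charts. Indeed, two charts
with the same special fiber receive \'etale maps from a third one which
are the identity modulo $p$: lift the same coordinates to both, and take a
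suitable open subset of the fiber product over $\A^2_W$. The isomorphism of
Theorem \ref{local} commutes with these maps, by uniqueness. By
(\ref{negative}), morphisms $\overline{\B}^j\arrow\overline{\R}^{j'}$ form
a sheaf. So the local isomorphisms glue, and the results commute with $d$.

It follows that the total complex of $\overline{\B}^*$ is isomorphic to
$R\pi_*\Omega^*_{X^{[n]}}[2n]$. To see this, build both complexes by
descending induction along their filtrations by $j$. At each step, we have
to compare two attaching maps from $\overline{\B}^j[-j-1]$ to the part of
filtration $>j$. Since
$\Hom(\overline{\B}^j[-j-1],\overline{\R}^{j'}[-j'])=0$ for $j'>j+1$, such
a map is determined by its component for $j'=j+1$. That component is $d$
in both cases.

Let $A_\bullet$ be the \v{C}ech cosimplicial ring of the ordered cover, and
write $\overline{H}(A_\bullet)$ for the algebras of Lemma \ref{lattice}(4).
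In weight $n$, these algebras and their tensor powers give resolutions of
the terms of $\overline{\B}^j$ by sheaves pushed forward from affine
schemes. They are resolutions because over $U_i^{(n)}$ they come from the
restriction of the cover to $U_i$, whose \v{C}ech object is homotopy
equivalent to a constant one. So $R\Gamma_{\dR}(X^{[n]})[2n]$ is the weight
$n$ part of the totalization of the bar construction of
$\overline{H}(A_\bullet)$.

By Lemma \ref{lattice}(4), $\overline{H}$ is the two-sided Koszul complex
of the maps of Hopf algebras
$$\Sym\big(\textstyle\bigoplus_mO\big)\arrow\Hopf(W_\bullet\Omega^1)\arrow
\Gamma\big(\bigoplus_m\Omega^2\big)$$
determined by $dV^r$ and $F^rd$, where $\Gamma$ denotes the divided power
algebra. The corresponding complex $D$ of Dieudonn\'e modules is $D_{v(m)}$
in weight $m$. In degree 0, $\pp$ is the inclusion of the first $r$
summands and $R=0$. In degree 2, $R$ is the projection to the first $r$
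summands and $\pp=0$. The Koszul complex of a module over a symmetric
algebra is naturally quasi-isomorphic to its bar complex, and dually for
comodules over a divided power algebra. So $\overline{H}$ is naturally
quasi-isomorphic to $L\Hopf(D[1])$. The bar construction adds one more
shift, and we conclude that
\begin{equation}
\label{global}
R\Gamma_{\dR}(X^{[n]})[2n]\cong L\Hopf\big(R\Gamma(X,D)[2]\big)_n.
\end{equation}

It remains to check the hypotheses of Lemma \ref{derived}. We have
$H^0(D_r)=k^{r+1}$, and evaluation at a point splits $H^0$ off from
$R\Gamma(X,D)$. Since $d$ vanishes on $H^2(W_s\Omega^1)$
\cite[II.3.14]{Illusie}, we also have $H^4(D_r)=k^{r+1}$. A splitting
$H^2(\Omega^2)[-2]\arrow R\Gamma(\Omega^2)$ then splits off $H^4$. These
two summands fall under case (2) of the lemma.

Next, $H^1(D_r)$ injects into $H^1$ of the quotient complex
$D_r^{\leq 1}$. The map $\pp\colon D_{r-1}^{\leq1}\arrow D_r^{\leq1}$ is
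injective. Its cokernel has $H^0=k$, onto which $H^0(D_r^{\leq1})$
surjects. So $\pp$ is injective on $H^1$. Dually, $H^3(D_r)$ is a quotient
of $H^3$ of the subcomplex $D_r^{\geq1}$. The map
$R\colon D_r^{\geq1}\arrow D_{r-1}^{\geq1}$ is surjective. Its kernel has
$H^4=k$, which injects into $H^4(D_r^{\geq1})$. So $R$ is surjective on
$H^3$, and the remaining summand falls under case (1). The theorem follows
from (\ref{global}) and Lemma \ref{derived}, on replacing $q$ by $t^2q$.
\end{proof}

\section{Torsion-freeness}
\label{torsionsec}

\begin{theorem}
\label{main}
Let $X$ be a smooth connected projective surface over an algebraically
closed field $k$, and let $n\geq 1$.

(1) Let $\ell$ be a prime invertible in $k$. Then $H^*(X^{[n]},\Z_\ell)$ is
torsion-free if and only if $H^*(X,\Z_\ell)$ is torsion-free.

(2) Let $k$ have characteristic $p>0$, and let $p^r\leq n<p^{r+1}$. Then
$H^*_{\crys}(X^{[n]}/W)$ is torsion-free if and only if $H^*_{\crys}(X/W)$
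is torsion-free and the map
$$d\colon H^0(X,W_r\Omega^1)\arrow H^0(X,W_r\Omega^2)$$
is zero.
\end{theorem}

The new statement is (2). To prepare for it, let $k$ have characteristic
$p$, and put $\varepsilon_r=b_{1,r}-b_1(X)$. The exponents in the product
of Theorem \ref{betti} are determined by the series. So Poincar\'e duality
for the $X^{[n]}$ gives $b_{3,r}=b_{1,r}$. Setting $t=-1$ and comparing
with $G$ gives $\sum_j(-1)^jb_{j,r}=\sum_j(-1)^jb_j(X)$. We saw that
$b_{0,r}=b_{4,r}=1$. Hence
\begin{equation}
\label{correction}
\sum_{n,j}\dim H^j_{\dR}(X^{[n]})\,t^jq^n=G(t,q)\prod_{m\geq1}
\bigg(\frac{(1+t^{2m-1}q^m)(1+t^{2m+1}q^m)}{(1-t^{2m}q^m)^2}
\bigg)^{\varepsilon_{v(m)}}.
\end{equation}

Write $b_1(X)=2g$, $T=H^2(X,WO)$ and $N=H^2(X,W\Omega^1)$, and let $M$ be
$N$ modulo its torsion. We use the following standard facts about
surfaces.

(a) The only differential in the slope spectral sequence that can be
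nonzero is $d\colon T\arrow N$. Its image is killed by a power of $p$. It
is zero if and only if $T$ is finitely generated over $W$
\cite{Nygaard}, \cite[II.3]{Illusie}.

(b) The module $M$ is free of finite rank. The space $M/VM$ and the
subspace $H^1(WO)/V$ of $H^1(O)$ both have dimension $g$. This follows
from the description of these modules by the slopes of $H^3_{\crys}$ and
$H^1_{\crys}$ \cite[II.2 and II.3]{Illusie}. If $H^*_{\crys}(X/W)$ is
torsion-free, then the Picard scheme is reduced, so that $h^1(O)=g$
\cite[II.5.16 and II.6]{Illusie}.

(c) We have $H^2(W_s\Omega^1)=N/(V^sN+dV^sT)$, by \cite[I.3.31]{Illusie}
and the right exactness of $H^2$. The product pairs $H^j(W_s\Omega^i)$
perfectly with $H^{2-j}(W_s\Omega^{2-i})$, with values in
$H^2(W_s\Omega^2)=W/p^s$ \cite{Ekedahl}.

\begin{lemma}
\label{excess}
For every $X$ and every $r$, we have $\varepsilon_r\geq0$. If
$H^*_{\crys}(X/W)$ is torsion-free, then $dT$ is the torsion submodule of
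$N$, and
$$\varepsilon_0+\cdots+\varepsilon_r=
\len\Big(dT\Big/\sum_{s=0}^rp^{r-s}dV^sT\Big).$$
\end{lemma}

\begin{proof}
There is an exact sequence
$$0\arrow Z_r\arrow H^1(D_r)\arrow J_r\arrow 0,$$
where $J_r\subset H^1(O)^{\oplus(r+1)}$, and where $Z_r$ consists of the
$\omega\in H^0(W_{r+1}\Omega^1)$ with $F^sdR^{r-s}\omega=0$ for all
$s\leq r$. For $f\in H^2(O)$, we have
$$\omega\cdot\pp^{r-s}dV^sf=\pm\,\pp^{r-s}V^s(f\cdot F^sdR^{r-s}\omega)$$
in $H^2(W_{r+1}\Omega^2)$, and $\pp^{r-s}V^s$ is injective on
$H^2(\Omega^2)$. By (c), $Z_r$ is therefore dual to
$$N_r=N\Big/\Big(V^{r+1}N+\sum_{s=0}^rp^{r-s}dV^sT\Big).$$
The kernel of the surjection $N_r\arrow N_{r-1}$ maps onto
$V^rM/V^{r+1}M$. So $\len Z_r-\len Z_{r-1}\geq g$.

Replace the first differential of the de Rham--Witt complex by $dV^r$. The
resulting complex maps to $D_r$, with $WO$ mapping to the last copy of $O$.
By (a), its first hypercohomology group maps onto $H^1(WO)$. So $J_r$
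contains $J_{r-1}\oplus H^1(WO)/V$, and $\len J_r-\len J_{r-1}\geq g$. This
proves that $\varepsilon_r\geq 0$.

Now suppose that $H^*_{\crys}(X/W)$ is torsion-free. Then
$\len J_r=(r+1)g$, by (b). By (a), there is an exact sequence
$$0\arrow H^1(W\Omega^2)\arrow H^3_{\crys}(X/W)\arrow N/dT\arrow0.$$
The operators $pV$, $V$, $F^{-1}$ on $WO$, $W\Omega^1$, $W\Omega^2$ form a
semilinear endomorphism of the de Rham--Witt complex. It is bijective on
the first term of this sequence and topologically nilpotent on the last.
So the Fitting decomposition splits the sequence. Thus $N/dT$ is
torsion-free, which means that $N/dT=M$. Since $V$ is injective on $M$, we
get
\begin{equation}
\label{intersect}
V^sN\cap dT=V^sdT=p^sdV^sT
\end{equation}
for every $s$. It follows that $N_r$ is an extension of $M/V^{r+1}M$, which
has length $(r+1)g$, by $dT/\sum_sp^{r-s}dV^sT$. Finally,
$\varepsilon_0+\cdots+\varepsilon_r=\len H^1(D_r)-2(r+1)g$.
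\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(2) The fractions in (\ref{correction}) are power series with nonnegative
coefficients, and all $\varepsilon_s$ are nonnegative. So $X^{[n]}$ has
torsion-free crystalline cohomology if and only if
$\varepsilon_0=\cdots=\varepsilon_r=0$. The case $n=1$ shows that
$\varepsilon_0=0$ if and only if $H^*_{\crys}(X/W)$ is torsion-free. Assume
that this holds. Since $p$ is nilpotent on $dT$, Lemma \ref{excess} turns
the condition into $dT=dV^rT$. By (c) and (\ref{intersect}), $dT/dV^rT$ is
the image of
$$d\colon H^2(W_rO)\arrow H^2(W_r\Omega^1).$$
By (c), this map is dual, up to sign, to the map in the theorem.

(1) In one direction, this is Totaro's argument with a change of
cohomology theory. Replace topological $K$-theory by $\ell$-adic \'etale
$K$-theory. It has Chern classes, and an Atiyah--Hirzebruch spectral
sequence with torsion differentials \cite{Friedlander}. It also has proper
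pushforwards compatible with those of algebraic $K$-theory, from which it
is obtained by inverting the Bott element \cite{Thomason}. If
$H^*(X,\Z_\ell)$ is torsion-free, then the \'etale $K$-theory of $X$ is
free, and the K\"unneth formula holds for products with $X$. The
Gholampour--Thomas formula for the diagonal of $X^{[n]}$ is valid over any
field \cite{GT}, \cite[Corollary 2.2]{Totaro}. As in
\cite[proof of Theorem 3.1]{Totaro}, it expresses the diagonal as a sum of
external products. So the identity acts by zero on torsion classes.

Conversely, let $X'$ be the blow-up of $X$ at $n-1$ distinct points.
Adding a moving point to them defines a morphism $X'\arrow X^{[n]}$. The
correspondence given by the universal subscheme, followed by pullback to
$X'$, agrees in positive degrees with the injection
$H^*(X,\Z_\ell)\arrow H^*(X',\Z_\ell)$. So torsion on $X$ gives torsion on
$X^{[n]}$.
\end{proof}

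\begin{corollary}
\label{all}
In characteristic $p$, the crystalline cohomology of $X^{[n]}$ is
torsion-free for every $n$ if and only if that of $X$ is torsion-free and
$H^2(X,WO)$ is finitely generated over $W$.
\end{corollary}

\begin{proof}
We have $N=\varprojlim H^2(W_r\Omega^1)$. So $d$ vanishes on $H^2(W_rO)$
for every $r$ if and only if $dT=0$. Now use (a) and the proof of Theorem
\ref{main}.
\end{proof}

\section{K3 surfaces}

The extra condition in Theorem \ref{main} cannot be dropped, even for
surfaces which lift to characteristic zero. Every K3 surface has
torsion-free crystalline cohomology, but their Hilbert schemes behave
differently.

\begin{theorem}
\label{k3}
Let $X$ be a K3 surface over an algebraically closed field of
characteristic $p>0$. If $X$ has finite height, then
$H^*_{\crys}(X^{[n]}/W)$ is torsion-free for every $n$. If $X$ is
supersingular with Artin invariant $\sigma$, then $H^*_{\crys}(X^{[n]}/W)$
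is torsion-free if and only if $n<p^{\sigma+1}$. For $n=p^{\sigma+1}$, the
torsion is nonzero and cyclic in degrees $2n$ and $2n+1$, and zero in all
other degrees.
\end{theorem}

\begin{proof}
We use the calculations of \cite[II.7.2]{Illusie}. For finite height, $T$
is finitely generated, and Corollary \ref{all} applies. In the
supersingular case, $T\cong k[[V]]$ is killed by $p$, and the kernel of
$d$ is spanned by $1,V,\ldots,V^{\sigma-1}$. Lemma \ref{excess} gives
$\varepsilon_0+\cdots+\varepsilon_r=\max(0,r-\sigma)$. So
$\varepsilon_r=0$ for $r\leq\sigma$ and $\varepsilon_r=1$ for $r>\sigma$.
Now apply (\ref{correction}). For $n=p^{\sigma+1}$, the de Rham Poincar\'e
polynomial exceeds G\"ottsche's by $t^{2n-1}+2t^{2n}+t^{2n+1}$. That is,
$\tau_{2n}=\tau_{2n+1}=1$ and the other $\tau_j$ are zero.
\end{proof}

In particular, the graded $W$-module $H^*_{\crys}(X/W)$ does not determine
$H^*_{\crys}(X^{[n]}/W)$, even when it is free. The smallest example given
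by Theorem \ref{k3} is the Hilbert scheme of four points on the K3 surface
of Artin invariant 1 in characteristic 2.

\end{document}
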